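\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{\Large Gradual Learning and Communication\\ Towards Efficient Collective Decisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A group makes a collective decision without transfers. Its members learn their independent payoffs through observable tests whose results are private and can be misreported. We show that testing in rounds can remove the incentive problem entirely. For a binary decision, two rounds achieve the highest welfare available to a protocol of any length. Ex-ante identical members attain the utilitarian optimum \textit{exactly}, for every distribution and every group size. In general, one ex-ante inequality per member decides whether efficiency is attainable, and the optimal rule is a \textit{capped score vote}. The same inequality determines when a proposer who can lie attains her Bayesian persuasion outcome under an arbitrary voting rule. Efficiency extends to many alternatives. It is exact in the $d$-dimensional spatial model with a common mean, using $d+1$ rounds, and asymptotic for any finite set of alternatives with i.i.d.\ values.
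\end{abstract}

\section{Introduction}

A good collective decision reflects how much each party gains or loses. Without money, this information is hard to obtain, since anyone who mildly favors a project can claim to need it badly. The difficulty is the subject of several impossibility theorems. With independent values and two alternatives, the best incentive-compatible mechanism is a weighted majority vote, which ignores reported intensities \citep{ak}. With any finite set of alternatives and a full-support density of values, only dictatorship is both ex-ante efficient and incentive compatible \citep{kk}.

These theorems assume that the parties already know their stakes. Often they do not. A division must study a proposed technical standard to know what it will cost, and a member state must commission an assessment to know how a treaty will affect it. The others may be able to see which study is commissioned, though not what it finds. \citet{lx} analyze such a setting with one principal and one test. They show that her ability to misreport makes a pass-or-fail test optimal, and they leave majority rule and multiple principals for future work.

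What can a group achieve if it is free to organize learning and communication in any way? Suppose each member's stake is equally likely to be $-4$, $-1$, $1$ or $4$. Let her first learn and report its absolute value. Then let her run a test that reveals its sign if her report was correct, and reveals nothing otherwise. Exaggeration now buys her more influence but leaves her unable to use it, so she is truthful. This example relies on symmetry around zero. A member who expects to favor the project can use her influence without further information. We determine what survives when such biases are present.

Section~\ref{sec:binary} solves the problem for binary decisions. In any protocol, a party can ignore her tests and act as if she had some fixed stake. Theorem~\ref{thm:one} shows that, for rules that respond to each party in the right direction, deterring this deviation is all that is required, and two rounds suffice. As a result, \textit{ex-ante identical parties can always implement the utilitarian rule}, however biased or skewed the distribution of stakes (Corollary~\ref{cor:eff}). For arbitrary distributions, Theorem~\ref{thm:opt} finds the optimal rule among all protocols. It adds up weighted stakes, after capping some of them in the direction of their owner's ex-ante bias.

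Section~\ref{sec:consent} returns to the model of \citet{lx}, now with any number of agents and any voting rule. Theorem~\ref{thm:consent} characterizes the outcomes that the principal can reach with any number of tests. If she would not launch the project on her prior alone, two tests give her the full-commitment payoff. The gain over one test can be arbitrarily large.

Section~\ref{sec:many} allows many alternatives, which requires a different construction. Theorem~\ref{thm:spatial} shows that in the spatial model with quadratic loss and a common mean, every weighted average of the ideal points is implementable, in every dimension and for every group size. Theorem~\ref{thm:finite} shows that large groups with i.i.d.\ values attain efficiency over any finite set of alternatives. Both rest on a combinatorial property of families of vectors that sum to zero.

\subsection{Related Literature}

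First, this paper contributes to collective choice without transfers. Besides the papers above, \citet{st} and \citet{emms} show how little cardinal information can be used when parties are informed. Known remedies link many decisions together \citep{js} or introduce payments \citep{lw}. We have one decision and no payments. \citet{gs} study costly learning by voters with common interests, and \citet{sty} study voters whose information arrives gradually over time. Here interests conflict and the content of each test is designed.

Second, the paper belongs to the literature on overt learning before cheap talk, which mostly considers a single test \citep{lyusuen,kl,lx}. The closest work is by \citet{iv15,iv16}, who introduces sequential tests for one expert in the Crawford--Sobel model; see also \citet{frug}. The idea of first revealing a pair of states, and making the next test useless after a lie, is due to \citet{iv16}. He gives sufficient conditions for full revelation. We add necessary and sufficient conditions that apply to protocols of any length, the choice of pairs that meets them, the optimal rule when efficiency fails, and the multidimensional construction of Section~\ref{sec:many}.

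Third, other papers obtain first-best or commitment outcomes with stronger instruments. In \citet{kr} and \citet{is}, the sender does not know which test she is taking. In \citet{as}, she can present verifiable evidence. Our parties always know their tests, and nothing they say is verifiable.

\section{Model}\label{sec:model}

There are $n$ parties and a chair. Party $i$'s payoff depends on the decision and on her own state $\theta_i$, which has distribution $G_i$ on a standard Borel space. The states are independent, and nobody observes them. There are no transfers.

A \textit{test} for party $i$ is a measurable function of $(\theta_i,\xi_i)$, where $\xi_i$ is unobserved uniform noise, independent of everything else. As in \citet{gk}, this formulation covers every experiment and allows successive tests to be correlated. We freely split $\xi_i$ into several independent uniform variables.

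A \textit{protocol} has finitely many rounds, each consisting of the first three stages below. The fourth stage follows the last round.
\begin{itemize}
\item \textbf{(Assignment stage)} The chair privately gives each party a test and possibly a message. These may depend on all earlier reports and on his own randomization.
\item \textbf{(Learning stage)} Each party runs her test. She knows what the test is, and only she sees its result.
\item \textbf{(Communication stage)} Each party sends the chair a cheap-talk report.
\item \textbf{(Decision stage)} The chair chooses a decision according to the protocol.
\end{itemize}
The substantive assumption, shared with \citet{lx}, is that learning is overt. A party cannot acquire information other than through the designated tests.

\subsection{Strategies and Solution Concept}

A strategy chooses each report as a function of the party's past tests, messages, results and reports. A \textit{rule} maps profiles of states to lotteries over decisions. A rule is \textit{attainable} if some protocol has a Bayes--Nash equilibrium that induces it almost surely.

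Our upper bounds apply to all protocols and equilibria. Our constructions use much less. The chair sends no messages, a party's test depends only on her own earlier reports, and truth-telling is optimal after almost every truthful history. In each construction, a lie makes all of the liar's later tests \textit{blank}, meaning that they return a fixed result.

\section{Two Rounds Replace Transfers}\label{sec:binary}

The decision is whether to launch a project. Party $i$ receives her \textit{stake} $\theta_i\in\R$ if it is launched and zero otherwise. Each stake is integrable and takes both signs with positive probability. A rule is a launch probability $x(\theta)$. Write
\[
m_i=\E[\theta_i],\qquad x_i(t)=\E[x(t,\theta_{-i})].
\]
If the parties knew their stakes, incentive compatibility would force $x_i$ to be constant on $t>0$ and on $t<0$. Gradual learning removes this restriction.

\begin{definition}
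A rule is \textbf{responsive} if, for each $i$, we have $x_i(t)\ge x_i(t')$ for all $t>0>t'$ in a set of full $G_i$-measure.
\end{definition}

\begin{theorem}[One inequality is enough]\label{thm:one}
Every attainable rule satisfies
\begin{equation}\label{ic}
\E[\theta_i\,x(\theta)]\ \ge\ m_i\,x_i(t)\qquad\text{for every $i$ and $G_i$-almost every $t$.}\tag{IC}
\end{equation}
Conversely, every responsive rule that satisfies \eqref{ic} is attainable in two rounds.
\end{theorem}
\begin{proof} See Appendix~\ref{pf:one}. \end{proof}

Only the most tempting $t$ matters, so \eqref{ic} is one inequality per party. It is necessary because a party can simulate the results that stake $t$ would have produced.

For sufficiency, the first test shows the party a \textit{shortlist}, typically one positive and one negative stake, that contains her true stake. The second test identifies the true stake if she reported the shortlist correctly. At that point she is truthful because the rule is responsive. The difficulty is to make her truthful about \textit{every} shortlist when \eqref{ic} holds only on average. Let $V_i=\E[\theta_i x(\theta)]$. The function
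\[
h(t)=t\,\bigl(V_i-m_i x_i(t)\bigr)
\]
has mean zero, and \eqref{ic} says that it never has the opposite sign to $t$. We pair stakes so that $h$ has mean zero on each shortlist. On each shortlist, the truthful payoff and the mean stake are then proportional to their ex-ante values, so each shortlist inherits \eqref{ic}.

Fix welfare weights $\alpha_i>0$. The \textit{efficient rule} launches the project if and only if $\sum_i\alpha_i\theta_i>0$. It is \textit{utilitarian} if the weights are equal.

\begin{corollary}[Efficiency without transfers]\label{cor:eff}
The efficient rule is attainable if and only if it satisfies \eqref{ic}, and then two rounds suffice. In particular:\\
(a) If the stakes are identically distributed, the utilitarian rule is attainable.\\
(b) If every stake has mean zero, the efficient rule is attainable for all weights.
\end{corollary}
\begin{proof}
Each $x_i$ is nondecreasing, so Theorem~\ref{thm:one} applies. In (a), symmetry and Jensen's inequality give
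\[
\E[\theta_i x]=\tfrac1n\E\Bigl[\bigl(\textstyle\sum_j\theta_j\bigr)^+\Bigr]\ge\max\{m_i,0\}\ge m_i x_i(t).
\]
In (b), $\E[\theta_i x]=\operatorname{Cov}(\theta_i,x_i(\theta_i))\ge0$.
\end{proof}

More generally, \eqref{ic} holds whenever each party prefers the rule ex ante both to always launching and to never launching. Unanimous ex-ante consent to the efficient rule, against each of the two fixed decisions, is therefore enough to implement it.

When the efficient rule violates \eqref{ic}, we can still solve the design problem. Given a cap $c_i\in(0,\infty]$, define
\[
\varphi_i(t)=\begin{cases}\min\{t,c_i\}&\text{if }m_i>0,\\ t&\text{if }m_i=0,\\ \max\{t,-c_i\}&\text{if }m_i<0.\end{cases}
\]

\begin{theorem}[The optimal rule]\label{thm:opt}
Among all attainable rules, some rule maximizes $\sum_i\alpha_i\E[\theta_i x]$. There are caps $c_i\in(0,\infty]$ and weights $w_i\ge\alpha_i$ with
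\begin{equation}\label{eq:weights}
w_i\,\E[\varphi_i(\theta_i)]=\alpha_i m_i
\end{equation}
such that every optimal rule, almost surely, launches the project if $\sum_i w_i\varphi_i(\theta_i)>0$ and does not launch it if this sum is negative. Moreover, $c_i=\infty$ and $w_i=\alpha_i$ unless $m_i\ne0$ and party $i$'s constraint \eqref{ic} binds. Every optimal rule is attainable in two rounds.
\end{theorem}
\begin{proof} See Appendix~\ref{pf:opt}. \end{proof}

An optimistic party is tempted to claim the highest stake without learning. The cap limits what that claim achieves, and the extra weight makes accurate information more valuable to her. By \eqref{eq:weights}, the two adjustments leave her expected score unchanged. The proof also shows that these conditions are sufficient: a capped score rule with such parameters, breaking ties by a fixed coin, is optimal if it satisfies \eqref{ic} and the constraint binds for every party with $w_i>\alpha_i$.

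\subsection{Two Examples}

Let two parties have stakes that are equally likely to be $-2$, $1$ or $3$. The utilitarian rule gives $x_i=\frac13,\frac23,1$ respectively, so an informed party with stake $1$ would claim $3$. Here $h$ takes the values $-\frac{14}9,\frac59,\frac99$. Stake $-2$ therefore sees the shortlist $\{-2,1\}$ with probability $\frac5{14}$ and $\{-2,3\}$ otherwise. Given $\{-2,1\}$, truth-telling yields $\frac6{19}$, while lying and claiming $3$ yields $\frac4{19}$. Given $\{-2,3\}$, truth-telling yields $\frac{36}{23}$, while a lie yields at most $\frac{24}{23}$.

Next, let $\theta_1$ and $-\theta_2$ be uniform on $[b-1,b+1]$ with $0<b<1$, and let the weights be equal. Under the utilitarian rule, party 1 earns $\frac b2+\frac16$, and claiming the highest stake earns $b$. Efficiency is thus attainable if and only if $b\le\frac13$. For larger $b$, cap both $\theta_1$ and $-\theta_2$ at their $z$-quantile and break ties with a fair coin. Both constraints bind when
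\[
\int_0^z(b-1+2y)\Bigl(\frac{1+z}2-y\Bigr)dy=0,\qquad\text{that is,}\qquad z-\frac{z^2}3=1-b.
\]
This rule is optimal, because $\E[\varphi_1]=z-\frac23z^2\in(0,b)$ lets us choose equal weights satisfying \eqref{eq:weights}.

\section{Two Rounds Replace Commitment}\label{sec:consent}

We now remove the chair and consider the setting of \citet{lx}. A principal receives an integrable payoff $u(\theta)$ if a project is launched and zero otherwise. She runs finitely many tests, each publicly determined by her earlier reports, and makes a public report after each. She then proposes or forgoes the project. There is no public randomization, and the agents are silent until she proposes.

After a proposal, any number of agents decide under any voting rule. Their payoffs may depend arbitrarily on $\theta$ and on private types that are independent of the state and the noise. Let $\Gamma(\psi)\subseteq[0,1]$ be the set of equilibrium launch probabilities when their common belief about $\theta$ is $\psi$. As in \citet{lx}, a proposal that should not have been made can be rejected.

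An \textit{outcome} is a test $s$ together with a launch probability $q(s)$. At one \textit{null} result, $q=0$. At every other result, $q(s)>0$ and $q(s)\in\Gamma(\psi_s)$, where $\psi_s$ is the posterior. These are the outcomes available under full commitment \citep{kg}. An equilibrium without commitment also generates an outcome: $s$ is the transcript if it ends in a proposal that may pass, and is null otherwise. An outcome is \textit{attainable} if some equilibrium generates the same joint distribution of the state, the launch probability and the posterior after a proposal.

\begin{theorem}[Persuasion without ex-post commitment]\label{thm:consent}
An outcome is attainable if and only if $\E[u(\theta)\mid s]\ge0$ at almost every non-null result and
\begin{equation}\label{icp}
\E[u(\theta)q(s)]\ \ge\ \bar q\;\E[u(\theta)],\qquad\text{where }\bar q=\esssup q(s).\tag{IC-P}
\end{equation}
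Every attainable outcome is attainable in two rounds.
\end{theorem}
\begin{proof} See Appendix~\ref{pf:consent}. \end{proof}

With one test, every result that makes proposing strictly profitable must lead to the same launch probability. This is the source of the binary-test theorem of \citet{lx}. With two tests, a weakly persuasive result can first be mixed with the null result. Claiming a more persuasive one then costs the principal her chance to discover that the project is bad.

\begin{corollary}\label{cor:commit}
If $\E[u(\theta)]\le0$, the principal's value with two rounds equals her value under full commitment.
\end{corollary}
\begin{proof}
Take any outcome and merge the results with $\E[u\mid s]<0$ into the null result. Her payoff weakly rises and becomes nonnegative, so both conditions hold.
\end{proof}

Appendix~\ref{app:gap} shows that the ratio between her two-round and one-round values is unbounded, even with a single agent and under the assumptions of \citet{lx}.

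\section{Many Alternatives}\label{sec:many}

We return to the model of Section~\ref{sec:model}. In the \textit{spatial model}, the decision is a point $a\in\R^d$, and party $i$ receives $-|a-\theta_i|^2$. For positive weights summing to one, the efficient decision is $\sum_i\alpha_i\theta_i$. An informed party would manipulate this average by exaggerating.

\begin{theorem}[Spatial voting]\label{thm:spatial}
Suppose the ideal points have finite second moments and a common mean. For every $n$, every $d$ and all weights, the rule $a=\sum_i\alpha_i\theta_i$ is attainable in at most $d+1$ rounds.
\end{theorem}
\begin{proof} See Appendix~\ref{pf:spatial}. \end{proof}

The first test reveals a distribution with at most $d+1$ atoms and the same mean as the prior. A party who lies about it does not know in which direction to exaggerate. Unlike in one dimension, however, she cannot then be told the true atom, since a nearby atom may prefer to mimic a distant one. We instead eliminate the atoms one at a time. Each elimination moves her posterior mean and creates a new temptation. Lemmas~\ref{lem:tree} and~\ref{lem:elim} show that some random order of elimination nevertheless keeps her truthful throughout.

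The same lemmas apply to unrestricted preferences. Let $A$ be a finite set of alternatives, and let $\theta_{ia}$ be party $i$'s payoff from $a$. The utilitarian rule chooses uniformly among the maximizers of $\sum_i\theta_{ia}$.

\begin{theorem}[Large groups]\label{thm:finite}
Let the vectors $\theta_i\in\R^A$ be i.i.d.\ with finite second moments.\\
(a) If their support is finite and all alternatives have the same mean, the utilitarian rule is exactly attainable for all sufficiently large $n$.\\
(b) In general, there are attainable rules that choose a utilitarian alternative with probability tending to one as $n\to\infty$.
\end{theorem}
\begin{proof} See Appendix~\ref{pf:finite}. \end{proof}

The substance of the theorem is the case in which several alternatives share the highest mean. With informed parties, part (b) then fails even for two alternatives. For example, with centered normal stakes, majority rule is optimal \citep{st}, and it disagrees with the utilitarian rule with probability bounded away from zero.

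\section{Discussions}

\subsection{Public Reports}

Corollary~\ref{cor:eff} does not need confidential reports. Suppose the shortlists are announced simultaneously and publicly, followed by simultaneous final reports. The efficient rule is nondecreasing in each stake. A truthful party therefore still names her true stake, whatever the others announced. A liar's ranking of the stakes on her announced shortlist depends only on the sign of her mean stake, so the announcements do not help her either. The protocol is then a weighted vote in which each party first declares how much her ``yes'' and her ``no'' will count.

\subsection{Experts Who Exaggerate}

Consider a receiver who wants to match a state $\theta\in\R^d$ with mean $m$ and finite second moment, and an expert whose ideal point is $m+k(\theta-m)$ with $k\ge1$. Both have quadratic loss. Up to normalization, the expert has the payoff \eqref{eq:beta} in Appendix~\ref{pf:spatial}, with $\beta=1/(2k)$. That proof gives a fully revealing equilibrium in $d+1$ rounds, for every such prior and every degree of exaggeration.

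\section{Concluding Remarks}

The impossibility of using preference intensities without money depends on the parties having finished learning before they start to speak. When learning is overt and can be staged, ex-ante identical parties can make a binary decision efficiently, and an ex-ante pessimistic proposer loses nothing by being able to lie.

Our results assume independent states and no covert learning. Outside Section~\ref{sec:consent}, they also assume private values and that parties cannot veto the decision after learning. Relaxing these assumptions is a natural next step. We also do not know whether ex-ante identical parties can always attain exact efficiency when the group is small and the set of alternatives is arbitrary.

\appendix

\section{Proofs}

\subsection{The Pairing Lemma}

The construction below adapts the decomposition of a centered distribution into centered two-point distributions that is familiar from Skorokhod embedding.

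\begin{lemma}\label{lem:pair}
Let $z$ be a random element of a standard Borel space $Z$, with law $P$. Let $y:Z\to\R$ be integrable and $x:Z\to[0,1]$ measurable. Put $m=\E[y(z)]$ and $V=\E[y(z)x(z)]$. Suppose that
\begin{itemize}
\item[(a)] $x(z')\ge x(z'')$ whenever $y(z')>0>y(z'')$;
\item[(b)] $V\ge m\,x(z')$ for all $z'\in Z$.
\end{itemize}
Then one can draw, from $z$ and independent noise, a shortlist $R\subseteq Z$ containing $z$ such that, almost surely,
\begin{itemize}
\item[(i)] $y(z)x(z)\ge y(z)x(z')$ for all $z'\in R$;
\item[(ii)] $\E[y(z)x(z)\mid R]\ge\E[y(z)\mid R]\,x(z')$ for all $z'\in Z$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Case 1.} Suppose $x$ almost surely equals a constant $x_0$ on $\{y\ne0\}$. Let $R=\{x=x_0\}$ if $x(z)=x_0$, and $R=\{z\}$ otherwise. In the second event, $y(z)=0$ almost surely, so (i) and (ii) hold. In the first, (i) is an equality, and (ii) is (b) divided by the probability of the event.

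\textbf{Case 2.} Suppose there is no such constant. Let $h=y\,(V-mx)$. Then $\E[h]=0$, and by (b), $h$ has the sign of $y$ wherever $h\neq0$.

We first check that $h$ is not almost surely zero. If $m\ne0$, that would give $x=V/m$ almost surely on $\{y\ne0\}$. If $m=0$, use (a) to choose $x_0$ with $y(x-x_0)\ge0$ everywhere. Then $V=\E[y(x-x_0)]>0$, since we are not in Case 1, and $h=Vy$. Hence $H:=\E[h^+]=\E[h^-]>0$.

If $h(z)=0$, let $R=\{z\}$. Only (ii) with $y(z)\ne0$ needs proof. Then $V=mx(z)$, so $m\ne0$, and $z$ maximizes $mx$ by (b). Suppose $y(z)$ and $m$ had opposite signs. By (a), every $z'$ with $my(z')>0$ would also maximize $mx$, and so have $h(z')=0$. This is impossible, because $h$ takes both signs. Thus $y(z)$ has the sign of $m$, and (ii) follows.

If $h(z)\ne0$, draw a partner from the probability measure $|h|\,dP/H$ on the set where $h$ has the opposite sign. Let $R=\{z^+,z^-\}$ be the resulting pair, with $h(z^+)>0>h(z^-)$. Property (i) follows from (a). With respect to $P\otimes P$, the pair has density $|h(z^-)|/H$ on the event $z=z^+$, and density $h(z^+)/H$ on the event $z=z^-$. Therefore $\E[h\mid R]=0$. Writing $m_R=\E[y\mid R]$ and $V_R=\E[yx\mid R]$, this says
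\[
m_RV=mV_R.
\]
By (i), $V_R\ge m_Rx(z^+)$. If $m=0$, then $V>0$ forces $m_R=0$, and (ii) follows. If $m\ne0$, then for all $z'$,
\[
V_R-m_Rx(z')=\frac{m_R}{m}\bigl(V-mx(z')\bigr).
\]
At $z'=z^+$, the left side is nonnegative and the bracket is positive. Hence $m_R/m\ge0$, and (b) gives (ii).
\end{proof}

The lemma defines a \textit{shortlist protocol}. The first test reveals $R$, and the party reports a shortlist $R'$. The second test reveals $z$ if $R=R'$ and is blank otherwise. She then names some $z'\in R'$ and receives $y(z)x(z')$. After a truthful first report, she optimally names $z$, by (i). After a lie she learns nothing more, so she earns at most $\sup_{z'}\E[y\mid R]x(z')$. By (ii), this is no more than her truthful payoff.

\subsection{Proof of Theorem~\ref{thm:one}}\label{pf:one}

Fix a protocol and an equilibrium inducing $x$. Party $i$ can choose $t$, privately draw uniform noise $\xi'$, evaluate every test assigned to her at $(t,\xi')$, and follow her equilibrium strategy using these simulated results. The decision is then independent of $\theta_i$, and is distributed as it is in equilibrium conditional on $\theta_i=t$. For almost every $t$, she earns $m_ix_i(t)$. This proves \eqref{ic}.

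Conversely, let $Z_i$ be a Borel set of full measure on which responsiveness and \eqref{ic} hold. Apply Lemma~\ref{lem:pair} with $z=\theta_i$, $y(t)=t$ and the function $x_i$. Run the shortlist protocols separately and apply $x$ to the named stakes. If the others are truthful, independence implies that naming $t$ gives party $i$ the expected payoff $\theta_ix_i(t)$. Truth-telling is thus an equilibrium. \qed

\subsection{Proof of Theorem~\ref{thm:opt}}\label{pf:opt}

Let $X$ be the set of all rules, a convex and weak$^*$ compact subset of $L^\infty$. Put $W(x)=\sum_i\alpha_i\E[\theta_ix]$ and
\[
g_i(x)=\esssup_t\,m_ix_i(t)-\E[\theta_ix]=\sup_{B:\,G_i(B)>0}m_i\E[x\mid\theta_i\in B]-\E[\theta_ix].
\]
Consider the relaxed problem of maximizing $W$ over $X$ subject to $g_i\le0$ for each $i$ with $m_i\ne0$. By Theorem~\ref{thm:one}, every attainable rule is feasible.

\paragraph{Step 1: Multipliers.} Each $g_i$ is convex and weak$^*$ lower semicontinuous, so a solution exists. The rule $x^0=\frac1n\sum_j\ind\{\theta_j>0\}$ satisfies $g_i(x^0)=(m_i^+-\E[\theta_i^+])/n<0$. Slater's condition therefore holds. By the Lagrange multiplier theorem for convex programs \citep[Section 8.3]{lu}, there are $\kappa_i\ge0$, with $\kappa_i=0$ when $m_i=0$, such that every solution has $\kappa_ig_i=0$ and maximizes over $X$ the function
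\[
L(x)=\sum_i\Bigl(w_i\E[\theta_ix]-\kappa_i\esssup_t\,m_ix_i(t)\Bigr),\qquad w_i=\alpha_i+\kappa_i.
\]

\paragraph{Step 2: Caps.} If $\kappa_i=0$, set $c_i=\infty$. Otherwise, as $c_i$ rises from $0$ to $\infty$, $\E|\theta_i-\varphi_i(\theta_i)|$ falls continuously from a number above $|m_i|$ to zero. Choose $c_i\in(0,\infty)$ so that it equals $\kappa_i|m_i|/w_i$. Since $\theta_i-\varphi_i$ has the sign of $m_i$ wherever it is nonzero,
\[
w_i\E[\theta_i-\varphi_i(\theta_i)]=\kappa_im_i,
\]
which is equivalent to \eqref{eq:weights}. For every rule it follows that
\begin{equation}\label{eq:iron}
w_i\E\bigl[(\theta_i-\varphi_i(\theta_i))\,x_i(\theta_i)\bigr]\le\kappa_i\esssup_t\,m_ix_i(t),
\end{equation}
because the left side is $\kappa_i$ times a weighted average of $m_ix_i$. With $S=\sum_iw_i\varphi_i(\theta_i)$, we obtain
\begin{equation}\label{eq:chain}
L(x)\le\E[Sx]\le\E[S^+].
\end{equation}
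Take a rule that launches when $S>0$, does not when $S<0$, and uses a fixed coin at $S=0$. Its $x_i$ is a nondecreasing function of $\varphi_i(t)$. Thus $m_ix_i$ is maximal wherever $t\ne\varphi_i(t)$, and \eqref{eq:iron} and \eqref{eq:chain} are equalities. Hence $\max_XL=\E[S^+]$. Every solution must then have $\E[Sx]=\E[S^+]$, which is the asserted form.

\paragraph{Step 3: Attainability.} Let $x$ be a solution, and put $p_i=\Pr[\sum_{j\ne i}w_j\varphi_j(\theta_j)\ge0]$. Since $\varphi_i(t)$ has the sign of $t$, we have $x_i(t)\ge p_i$ for almost every $t>0$ and $x_i(t)\le p_i$ for almost every $t<0$. So $x$ is responsive. If $m_i=0$, then $\E[\theta_ix]=\E[\theta_i(x_i(\theta_i)-p_i)]\ge0$, so the omitted constraints also hold. By Theorem~\ref{thm:one}, $x$ is attainable in two rounds. The optimal attainable rules are therefore exactly the solutions of the relaxed problem.

Finally, consider the sufficient conditions stated after the theorem, and put $\kappa_i=w_i-\alpha_i$. Inequality \eqref{eq:chain} uses only \eqref{eq:weights}. A score rule $x^*$ meeting those conditions satisfies $W(x^*)=L(x^*)=\E[S^+]\ge L(x)\ge W(x)$ for every attainable $x$. It is responsive, and hence attainable. \qed

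\subsection{Proof of Theorem~\ref{thm:consent}}\label{pf:consent}

Consider an equilibrium. If $\E[u\mid s]<0$ on a set of non-null transcripts with positive probability, the principal gains by forgoing the project after them. So the first condition holds, and her payoff is nonnegative. This proves \eqref{icp} when $\bar q\,\E[u]\le0$. Otherwise, for any $\epsilon>0$, she can ignore her results, send a transcript with launch probability above $\bar q-\epsilon$, and propose. Letting $\epsilon\to0$ gives \eqref{icp}.

Conversely, discard a null set of results so that $q\le\bar q$ and the first condition hold everywhere. Apply Lemma~\ref{lem:pair} with $z=s$, $y=\E[u\mid s]$ and $x=q$. Condition (a) holds because only the null result can have $y<0$, and it has $q=0$. Condition (b) follows from $V\ge0$ and $V\ge\bar qm$.

Run the shortlist protocol in public, and let the principal propose exactly when she names a non-null result. If she names $s'$ and proposes, the agents hold the belief $\psi_{s'}$ and play the continuation equilibrium with launch probability $q(s')$. They reject a proposal that follows the null report. Given $s$, the shortlist is independent of $\theta$, so these beliefs obey Bayes' rule. The lemma rules out profitable misreports. Forgoing the project yields zero, which is no better, since $y(s)q(s)\ge0$ for every $s$. \qed

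\subsection{The Elimination Lemma}

For a finite family $P$ of vectors in a Euclidean space, with repetitions allowed, write
\[
Z_P=\sum_{v\in P}v,\qquad V_P=\sum_{v\in P}|v|^2.
\]
A \textit{splitting tree} of $S$ starts from $S$ and repeatedly divides each family into two nonempty parts, until only singletons remain. The next proof uses an optimal partition in the sense of correlation clustering \citep{bbc}.

\begin{lemma}\label{lem:tree}
If $Z_S=0$, then $S$ has a splitting tree in which, for every non-root node $P$ and every vector $\tau$ in the sibling of $P$, at least one of the following holds:
\[
\text{\rm(I)}\ \ \ip{Z_P}{\tau}\le0;\qquad\qquad
\text{\rm(II)}\ \ |Z_P|^2\le V_P\ \text{ and }\ |\tau|\le\max_{v\in P}|v|.
\]
\end{lemma}

\begin{proof}
Call $S$ \textit{balanced} if $\ip{Z_P}{Z_{S\setminus P}}\le0$ for all $P\subseteq S$. A family with sum zero is balanced. Summing the inequality over singletons shows that a balanced family has $|Z_S|^2\le V_S$. We prove the conclusion for all balanced families by induction on $|S|$. Singletons are trivial.

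Let $v^*$ be a longest vector in $S$. Choose a partition $P_1,\dots,P_\ell$ of $S\setminus\{v^*\}$, into any number of parts, that minimizes $\sum_j|Z_{P_j}|^2$. Splitting a part cannot lower this sum, so each $P_j$ is balanced. Merging two parts cannot lower it, so $\ip{Z_{P_j}}{Z_{P_l}}\ge0$ for $j\ne l$. Order the parts by the length of their longest vector, from shortest to longest. Put
\[
Q_0=\{v^*\},\qquad Q_j=Q_{j-1}\cup P_j.
\]
Split each $Q_j$ into $Q_{j-1}$ and $P_j$, and split each $P_j$ by the induction hypothesis.

Since $S$ is balanced, $\ip{Z_{P_j}}{v^*+\sum_{l\ne j}Z_{P_l}}\le0$. Dropping nonnegative terms gives
\[
\ip{Z_{P_j}}{v^*}\le0,\qquad \ip{Z_{P_j}}{Z_{Q_{j-1}}}\le0.
\]
Thus $P_j$ satisfies (I) against $v^*$. It satisfies (II) against the other vectors of $Q_{j-1}$, by balancedness and the ordering of the parts. The second inequality gives $|Z_{Q_j}|^2\le|Z_{Q_{j-1}}|^2+V_{P_j}$, and hence $|Z_{Q_j}|^2\le V_{Q_j}$ for all $j$. As $Q_{j-1}$ contains $v^*$, it satisfies (II) against every vector of $P_j$.
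\end{proof}

\begin{lemma}\label{lem:elim}
Let $t_1,\dots,t_k$ be vectors in a Euclidean space, with $k\ge2$, and let $p_1,\dots,p_k>0$ be probabilities with $\sum_jp_jt_j=0$. Put $\gamma=\frac14\min_{j\ne l}\min\{|t_j|^2,|t_j-t_l|^2\}$. There is a random ordering $\sigma=(\sigma_1,\dots,\sigma_k)$ of the indices, with $\Pr[\sigma_k=j]=p_j$, such that
\begin{equation}\label{eq:elim}
\E\Bigl[\bigl(\ip{t_{\sigma_k}}{t_{\sigma_k}-t_j}-\gamma\ind\{\sigma_k\ne j\}\bigr)\,\ind\{\sigma\text{ begins with }e\}\Bigr]\ge0
\end{equation}
for every sequence $e=(e_1,\dots,e_r)$ of distinct indices with $1\le r<k$ and every $j\notin\{e_1,\dots,e_{r-1}\}$.
\end{lemma}

\begin{proof}
First suppose $p_j=N_j/N$ is rational. Let $S$ contain $N_j$ copies of $t_j$, each labeled $j$, and take the tree from Lemma~\ref{lem:tree}. Define
\[
D(P,j)=V_P-\ip{Z_P}{t_j}-\gamma\cdot\#\{\text{members of $P$ not labeled $j$}\}.
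\]
We claim that $D(P,j)\ge0$ if the label $j$ occurs in the sibling of $P$. Under (I), this follows from $V_P\ge\gamma|P|$. Under (II), we have $\ip{Z_P}{t_j}\le\frac12(V_P+|t_j|^2)$. If $|P|\ge2$, then
\[
V_P-\ip{Z_P}{t_j}\ge\tfrac12\bigl(V_P-|t_j|^2\bigr)\ge2\gamma(|P|-1)\ge\gamma|P|.
\]
If $P=\{t_l\}$ under (II), then $\ip{t_l}{t_l-t_j}\ge\frac12|t_l-t_j|^2\ge\gamma\ind\{l\ne j\}$. This proves the claim.

The function $D$ is additive in $P$, and it vanishes for a singleton and its own label. Induction up the tree therefore gives $D(P,j)\ge0$ for every label in $P$ as well. So $D(P,j)\ge0$ for every label in the \textit{parent} of $P$.

Draw a member of $S$ uniformly and follow the path from the root to its leaf. Let $\sigma$ list the labels in the order in which they disappear, breaking ties by index, with the surviving label last. Then $\Pr[\sigma_k=j]=p_j$.

Fix $e$ of length $r$. On each path, take the first node at which at least $r$ labels have disappeared. These nodes partition $S$, and each determines the first $r$ entries of $\sigma$. The event that $\sigma$ begins with $e$ is thus a disjoint union of such nodes. At the parent of any of them, the labels that have disappeared are among $e_1,\dots,e_{r-1}$, so $j$ is present. Summing $D(P,j)/N$ over these nodes gives \eqref{eq:elim}.

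For general $p$, take positive rational probabilities $p'\to p$ and use the vectors $t'_j=t_j-\sum_lp'_lt_l$, which converge to $t_j$. A subsequence of the resulting laws of $\sigma$ converges. The finitely many weak inequalities \eqref{eq:elim} pass to the limit.
\end{proof}

The lemma defines an \textit{elimination protocol} for a party whose state is $t_j$ with probability $p_j$. Use the noise to draw $\sigma$ conditional on $\sigma_k$ being her true index. In round $r<k$, the test reveals $\sigma_r$ if her earlier reports were $\sigma_1,\dots,\sigma_{r-1}$, and is blank otherwise. She reports an index that she has not yet reported. The index left at the end is treated as her state.

Let $\pi(t,\tau)$ be her payoff when her state is $t$ and is treated as $\tau$. \textit{Truth-telling is optimal whenever, for some constant $C\ge0$,}
\begin{equation}\label{eq:suff}
\pi(t_l,t_l)-\pi(t_l,t_j)\ \ge\ C\bigl(\ip{t_l}{t_l-t_j}-\gamma\ind\{l\ne j\}\bigr)\qquad\text{for all }l,j.
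\end{equation}
Indeed, suppose she first lies in round $r$, having seen $e=(e_1,\dots,e_r)$. All later tests are blank, so she ends at some $j\notin\{e_1,\dots,e_{r-1}\}$ chosen with no further information. By \eqref{eq:elim} and \eqref{eq:suff}, continuing truthfully is at least as good.

\subsection{Proof of Theorem~\ref{thm:spatial}}\label{pf:spatial}

Normalize the common mean to zero. Suppose the others are truthful, and party $i$ has state $t$ and is treated as $\tau$. Up to a positive factor and a term that does not depend on $\tau$, her expected payoff is
\begin{equation}\label{eq:beta}
\pi(t,\tau)=\ip{t}{\tau}-\beta|\tau|^2,\qquad\beta=\alpha_i/2\in(0,\tfrac12].
\end{equation}
The identity
\[
\pi(t,t)-\pi(t,\tau)=(1-2\beta)\ip{t}{t-\tau}+\beta|t-\tau|^2
\]
shows that \eqref{eq:suff} holds with $C=1-2\beta$.

Every probability measure on $\R^d$ with mean zero is a mixture of probability measures with mean zero and at most $d+1$ atoms \citep[Theorems 2.1 and 3.1]{wi}. We can therefore use $(\theta_i,\xi_i)$ to draw such a measure $\nu$, so that $\theta_i$ has law $\nu$ conditional on $\nu$. List the atoms of $\nu$ lexicographically. The laws of $\sigma$ allowed by Lemma~\ref{lem:elim} form a nonempty compact set, with closed graph in the atoms and their probabilities. By the Kuratowski--Ryll-Nardzewski selection theorem, we can choose one measurably in $\nu$.

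The first test reveals $\nu$, and the party reports a measure $\nu'$ of the same kind. She then goes through the elimination protocol for $\nu'$, with all tests blank if $\nu'\ne\nu$. This takes at most $d$ further rounds, and none if $\nu'$ has one atom. After a truthful first report, truth-telling remains optimal and yields $(1-\beta)\E[|\theta_i|^2\mid\nu]\ge0$. After a lie, her posterior mean remains zero, so she earns at most $\sup_\tau(-\beta|\tau|^2)=0$. \qed

\subsection{Proof of Theorem~\ref{thm:finite}}\label{pf:finite}

\paragraph{Part (a).} Subtract from each $\theta_i$ the average of its coordinates, and let the tests depend only on the result. This changes neither incentives nor the rule, and now $\E[\theta_i]=0$. Let $F$ be the span of the support. We may assume $F\ne\{0\}$. The covariance $\Sigma$ of $\theta_i$ is invertible on $F$.

Let $x(y)$ be the uniform lottery over $\arg\max_ay_a$. Define
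\[
f_n(\tau)=\E\bigl[x\bigl(\textstyle\sum_i\theta_i\bigr)\mid\theta_1=\tau\bigr],\qquad
\pi_n(t,\tau)=\sqrt n\;t\cdot\bigl(f_n(\tau)-\E[f_n(\theta_1)]\bigr).
\]
The function $\pi_n$ represents a party's preferences over reports.

\textit{Step 1: On the support, $\pi_n$ converges to an inner product on $F$.} Fix support points $t$ and $\tau$, and let $p_\tau=\Pr[\theta_i=\tau]$. By exchangeability,
\[
\pi_n(t,\tau)=\E\bigl[(t\cdot x(S_n))\,\zeta_n\bigr],\qquad
S_n=\frac1{\sqrt n}\sum_i\theta_i,\quad
\zeta_n=\frac1{\sqrt n}\sum_i\Bigl(\frac{\ind\{\theta_i=\tau\}}{p_\tau}-1\Bigr).
\]
The pair $(S_n,\zeta_n)$ converges in law to a centered Gaussian pair $(S,\zeta)$ with $\E[S\zeta]=\tau$. Hence $\E[\zeta\mid S]=\tau\cdot\Sigma^{-1}S$.

Let $M(y)=\max_ay_a$ on $F$. Outside finitely many proper subspaces of $F$, $t\cdot x(y)$ is locally constant and equals the directional derivative $\partial_tM(y)$. The second moments of $\zeta_n$ are bounded, so the expectations converge:
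\[
\pi_n(t,\tau)\ \longrightarrow\ \ip{t}{\tau}:=\E\bigl[\partial_tM(S)\;\tau\cdot\Sigma^{-1}S\bigr].
\]
Differentiating the Gaussian density shows that this is the Hessian at zero of the smooth function $y\mapsto\E[M(S+y)]$. It is therefore a symmetric bilinear form on $F$.

For $t\in F\setminus\{0\}$, write $S=\eta t+S'$, where $\eta=(t\cdot\Sigma^{-1}S)/(t\cdot\Sigma^{-1}t)$ is independent of $S'$. Given $S'$, the derivative $\partial_tM(S'+\eta t)$ is nondecreasing in $\eta$ and runs from $\min_at_a$ to $\max_at_a$. These differ, since the coordinates of $t$ sum to zero. The covariance with $\eta$ is thus positive, and $\ip tt>0$.

\textit{Step 2: The protocol.} Apply Lemma~\ref{lem:elim} with this inner product to the nonzero support points and their conditional probabilities. These points are distinct and have mean zero, so $k\ge2$ and $\gamma>0$. For all large $n$, we have $|\pi_n(t,\tau)-\ip t\tau|\le\gamma/2$ on the support. Then \eqref{eq:suff} holds with $C=1$.

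If zero is in the support, begin with a test of whether $\theta_i=0$, and end the party's testing if she reports that it is. A party with state zero is indifferent among all reports. A party who learns that her state is nonzero still has posterior mean zero. Under $\pi_n$, she earns zero by lying and a positive amount by being truthful. Truth-telling is thus an equilibrium.

\paragraph{Part (b).} Let $A_0$ be the set of alternatives with the highest mean. By the law of large numbers, all utilitarian alternatives lie in $A_0$ with probability tending to one.

For $\delta>0$, choose a finite partition of $\R^A$ such that the cell mean $\theta_i^\delta$ satisfies $\E|\theta_i-\theta_i^\delta|^2\le\delta^2$. Apply part (a) to $\theta_i^\delta$ and the alternatives $A_0$. The tests depend only on $\theta_i^\delta$ and the noise, and payoffs are linear in the state, so the incentives are unchanged. For all large $n$, we thus attain a rule that maximizes $\sum_i\theta^\delta_{ia}$ over $A_0$.

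For $a,b\in A_0$, let $\Delta_n=n^{-1/2}\sum_i(\theta_{ib}-\theta_{ia})$, and define $\Delta_n^\delta$ likewise. The rule chooses $a$ when $b$ is strictly better only if $\Delta_n>0\ge\Delta_n^\delta$. This has probability zero if $\theta_{ia}=\theta_{ib}$ almost surely. Otherwise, it requires $0<\Delta_n\le\sqrt\delta$ or $|\Delta_n-\Delta_n^\delta|>\sqrt\delta$. The first event has limiting probability $O(\sqrt\delta)$ by the central limit theorem. The second has probability at most $2\delta$ by Chebyshev's inequality. Sum over pairs $(a,b)$, and let $\delta\to0$ sufficiently slowly with $n$. \qed

\section{Miscellaneous Analysis}

\subsection{An Unbounded Gain from a Second Test}\label{app:gap}

Let $\theta$ be uniform on $[-1,1]$, with $u=1$ on $[0,1]$ and $u=-1$ elsewhere. Fix $K$, and divide $[0,1]$ into intervals $I_1,\dots,I_K$ with probabilities $2^kc$, where $c$ is a normalizing constant. A single agent has type $\lambda\in\{1,\dots,K\}$, with $\Pr[\lambda\ge k]=2^{1-k}$. His payoff from the project is
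\[
v(\theta,\lambda)=\lambda-\frac Kc\,\ind\{\theta\notin I_1\cup\dots\cup I_\lambda\}.
\]
Under commitment, the principal can reveal the interval and forgo the project when $\theta<0$. A proposal on $I_k$ is accepted exactly when $\lambda\ge k$, so she earns $2Kc$. Since $\E[u]=0$, Corollary~\ref{cor:commit} shows that two rounds achieve at least this payoff.

With one round, a binary test with a single proposal result is optimal \citep[Theorem 1]{lx}. Let $k$ be the lowest type who accepts. His acceptance requires that a proposal outside $I_1\cup\dots\cup I_k$ have probability at most $c$. The principal therefore earns at most $2^{1-k}\bigl((2^{k+1}-2)c+c\bigr)\le4c$. The ratio is at least $K/2$.

\end{document}
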